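\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\nabla^\perp}

\begin{document}
\title{A short construction of isolated and unstable 2D Euler equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
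Enciso, Fern\'andez and Nualart recently found steady planar Euler flows that
are isolated, up to scaling, in the $L^\infty$ vorticity topology and are
unstable in several strong senses. We give a short, self-contained proof of
their theorem. Our equilibrium minimizes a Dirichlet integral with a Lipschitz
potential between two confocal ellipses, and its vorticity takes two values.
Its properties follow from the particle trajectories, with no fixed point
argument and no use of Arnold stability. We also give a short proof of their
theorem on approximating smooth equilibria by isolated ones.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded annular domain. An ideal fluid in
$\Omega$, with velocity $u$ and pressure $p$, obeys the Euler equations
\[
 \partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0,\qquad
 u\cdot n|_{\partial\Omega}=0 .
\]
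These are globally well posed \cite{Yud} in the Yudovich class $\Y(\Omega)$ of
divergence-free $L^2$ fields that are tangent to the boundary and have bounded
vorticity $\omega=\curl u$. This space carries the norm
$\|u\|_\Y=\|u\|_{L^2}+\|\omega\|_{L^\infty}$. Solutions conserve the energy
$E(u)=\frac12\|u\|_{L^2}^2$, the enstrophy $\|\omega\|_{L^2}^2$ and the pair
$\Gamma(u)$ of boundary circulations.

The multiples of a steady flow can attract a neighborhood only if there are no
other steady flows nearby. Drivas and Elgindi \cite[Problem~1]{DE} therefore
asked about isolated equilibria, and conjectured that there are none at the
level of $C^1$ vorticity. Enciso, Fern\'andez and Nualart \cite{EFN} showed that
they do exist in the Yudovich class, and that their examples are very unstable.
The purpose of this paper is to give a simpler proof of that result.

\subsection{Statement of the results}

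As in \cite{EFN}, a steady flow $u_*$ with vorticity $\omega_*$ is called
\emph{isolated} if its multiples are the only steady flows in $\Y(\Omega)$
whose vorticity lies in some $L^\infty$ ball around $\omega_*$. The main
theorem is \cite[Theorem~1.1]{EFN}.

\begin{theorem}\label{thm:main}
There are a smooth bounded annular domain $\Omega$, a nonzero isolated steady
flow $u_*\in\Y(\Omega)$ and $\delta_*>0$ such that the following holds for
Yudovich solutions $u(t)$, with vorticity $\omega(t)$.
\begin{enumerate}
\item If $\sup_{t\in J}\|\omega(t)-\omega_*\|_{L^\infty}<\delta_*$ on a
nonempty open interval $J$, then there is $c>0$ with $u(t)=cu_*$ for all
$t\in\R$.
\item Every neighborhood of $u_*$ in $\Y(\Omega)$ contains a nonempty open set
$\mathcal U$ such that $u(0)\in\mathcal U$ implies $u(t)\notin\mathcal U$ for
all $t\ne0$, and
\[
 \inf_{u(0)\in\mathcal U}\ \inf_{t\in\R}\|\omega(t)-\omega_*\|_{L^\infty}>0 .
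\]
\item If $u(0)\neq u_*$ has the energy, enstrophy and circulations of $u_*$,
and $\|\omega(0)-\omega_*\|_{L^\infty}<\delta_*$, then $\omega_*$ is not in the
weak-$*$ closure of $\{\omega(t):t\in\R\}$, and
$\inf_{t\in\R}\|u(t)-u_*\|_{L^2}>0$.
\end{enumerate}
\end{theorem}

In our example $\Omega$ is bounded by two confocal ellipses, and $\omega_*$ is
a multiple of the indicator function of a measurable set. Three further lemmas
give the approximation theorem \cite[Theorem~1.3]{EFN}. We write
$\np=(-\partial_2,\partial_1)$, and call $\Omega$ \emph{circular} if it is
bounded by two concentric circles.

\begin{theorem}\label{thm:approx}
Let $u_0=\np\psi_0$ be a steady flow in a smooth bounded annular domain
$\Omega$, where $\psi_0\in C^\infty(\overline\Omega)$ has no critical points in
$\overline\Omega$ and $\Delta\psi_0=F_0(\psi_0)$ with $F_0$ smooth. Suppose
that $L=\Delta-F_0'(\psi_0)$ has trivial Dirichlet kernel. Then $u_0$ is a
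limit in $\Y(\Omega)$ of isolated steady flows of energy $E(u_0)$ if and only
if $\Omega$ is not circular.
\end{theorem}

We also recover \cite[Corollary~1.4]{EFN}, with two values of the vorticity in
place of finitely many.

\begin{corollary}\label{cor:all}
The conclusions of Theorem~\ref{thm:main} hold in every smooth bounded annular
domain that is not circular, for a flow $u_*$ whose vorticity takes two values.
\end{corollary}

\subsection{Earlier work and related questions}

Nondegenerate smooth equilibria on annular domains belong to
infinite-dimensional families, as Choffrut and \v Sver\'ak showed \cite{CS};
see \cite{CDG,EH} for other flexibility results. On a circular annulus, Hamel
and Nadirashvili \cite{HN} proved that $C^2$ steady flows without stagnation
points are circular. Wandering neighborhoods go back to Nadirashvili \cite{Nad},
who perturbed an irrotational flow whose boundary circles turn at different
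rates. Drivas, Elgindi and Jeong \cite{DEJ} extended this to other stable
flows. In both works the wandering starts after a finite time.

The closest work is of course \cite{EFN}, and we keep its mechanism of
isolation: a finitely valued vorticity law that is constant on no interval,
together with a speed that varies along streamlines. We also take from
\cite{EFN} the marking of a sector in (ii) and the argument for (iii). In
Section~\ref{sec:approx} we use its fixed point map and its unique continuation
argument. No result of \cite{EFN} is assumed.

Two other ingredients are classical. Minimization with a Lipschitz potential is
a standard approach to discontinuous nonlinearities \cite{ST,Chang}.
Lemma~\ref{lem:circle} is a measure-theoretic form of the fact that the level
curves of a planar isoparametric function are circles or lines \cite{Segre}.

We do not revisit the complementary results of \cite{EFN}, such as the failure
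of attraction for general equilibria or isolation in $W^{k,\infty}$. Like that
paper, we leave the $C^1$ conjecture of \cite{DE} untouched.

\subsection{Ideas of the proofs}

The construction in \cite{EFN} has several stages. A smooth nonradial flow is
produced by the implicit function theorem and shown to be nondegenerate and
Arnold stable. It is then roughened by Schauder's theorem, which requires
estimates for composition with a discontinuous function. We start instead from
an explicit irrotational flow, as Nadirashvili did. Its stability is immediate
from the conservation of $\|\omega\|_{L^\infty}$ and of the circulations. The
rough flow is a minimizer: the Lipschitz bound on the potential rules out
critical points of the stream function, and this is enough to differentiate the
functional.

For rigidity we follow particles, where \cite{EFN} works with distributional
identities in level coordinates. A particle that crossed the streamlines of
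$u_*$ would see the vorticity law as constant on an interval. So the particles
stay on these streamlines, and one integration by parts shows that the solution
is steady. For wandering, a return would force the winding angle of the
particles to be constant on a segment joining the two boundary components.

For Theorem~\ref{thm:approx}, the argument in \cite{EFN} first removes every
streamline of constant speed, using a five-term high-frequency expansion. This
step can be omitted. Such streamlines matter only if they fill a set of
positive measure. In that case one of them is a circle, and this is impossible
near $\psi_0$ unless $\Omega$ is circular. In a circular domain, a direct
estimate of the angular derivative replaces the second variation analysis of
\cite{EFN}.

\subsection{Organization of the paper}

Section~\ref{sec:rigidity} proves the rigidity lemma, and
Section~\ref{sec:construction} constructs the equilibrium.
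Section~\ref{sec:dynamics} completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:approx} and Corollary~\ref{cor:all} are proved in
Section~\ref{sec:approx}, on which the earlier sections do not depend.

\section{A rigidity lemma}\label{sec:rigidity}

Call $\psi\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$ \emph{laminar} if it
is constant on each boundary component and has no critical points in
$\overline\Omega$. Its range is denoted by $[a,b]$, and we set
\[
 K(\psi)=\{s\in(a,b):\ |\nabla\psi|\text{ is constant on }\{\psi=s\}\}.
\]

\begin{lemma}\label{lem:rigidity}
Let $\psi$ be laminar with $\Delta\psi=F(\psi)$, where $F$ is a Borel function
from $\R$ to a finite set $Q\subset\R$. Suppose that $F$ is not a.e.\ constant
on any interval and that $K(\psi)$ has measure zero. Let $2\delta_*$ be the
least distance between two points of $Q$. Then $u_*=\np\psi$ is a nonzero
isolated steady flow, and Theorem~\ref{thm:main}\textup{(i)} holds for it.
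\end{lemma}

\subsection{Yudovich flows and level curves}

We use two standard facts from Yudovich theory \cite{Yud,MP,Sueur}.
\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item\label{Y1} Every $v\in\Y(\Omega)$ has the form $\np\phi$, with
$\phi\in W^{2,4}(\Omega)$ constant on each boundary component. Its circulations
are the integrals of $\partial_n\phi$ over these components, and
\[
 \|v\|_{W^{1,4}}\leq C\bigl(\|\curl v\|_{L^\infty}+|\Gamma(v)|\bigr)
 \leq C'\|v\|_\Y .
\]
\item\label{Y2} Each datum generates a unique global solution $u$, which is
continuous on $\R\times\overline\Omega$ and conserves $\Gamma$. Its particle
flow $\Xi_t(x)$ is continuous in $(t,x)$. Each $\Xi_t$ is an area-preserving
homeomorphism of $\overline\Omega$ that preserves both boundary components, and
$\omega(t)\circ\Xi_t=\omega(0)$ a.e.
\end{enumerate}

A function $\psi\in C^1(\overline\Omega)$ without critical points is locally
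one of a pair of $C^1$ coordinates. Hence a Borel set $N\subset(a,b)$ is null
if and only if $\psi^{-1}(N)$ is null. In particular, if $F$ is a bounded Borel
function with primitive $G$, then
\begin{equation}\label{eq:chain}
 \nabla\bigl(G(\psi)\bigr)=F(\psi)\nabla\psi\quad\text{a.e.}
\end{equation}
If $\psi$ is laminar and $\Delta\psi=F(\psi)$, it follows that $u=\np\psi$ is
steady, since $(u\cdot\nabla)u=\nabla\bigl(\frac12|u|^2-G(\psi)\bigr)$.

A laminar function has no interior extremum, so its boundary values are $a$ and
$b$, and $a<\psi<b$ in $\Omega$. Each interior level set is a finite union of
disjoint closed $C^1$ curves. As there is no interior extremum, none of these
bounds a disc in $\Omega$, and no two bound an annulus. Thus each level set is
a single closed curve surrounding the hole.

\subsection{Proof of the lemma}

We have seen that $u_*$ is steady, and isolation is a special case of (i). So
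let $u(t)=\np\phi_t$ satisfy $\|\omega(t)-\omega_*\|_{L^\infty}<\delta_*$ for
$t\in J$, where $\omega_*=F(\psi)$. After a shift of time, $0\in J$.

\smallskip
\emph{Step 1: particles stay on the level curves of $\psi$.}
For each $t\in J$, \ref{Y2} gives
\[
 |\omega_*\circ\Xi_t-\omega_*|
 \leq|\omega_*-\omega(t)|\circ\Xi_t+|\omega(0)-\omega_*|<2\delta_*
 \quad\text{a.e.}
\]
Since $\omega_*$ has values in $Q$, the left-hand side vanishes a.e. By
Fubini's theorem, for a.e.\ $x$ the $C^1$ function $y(t)=\psi(\Xi_t(x))$
satisfies $F(y(t))=F(y(0))$ for a.e.\ $t\in J$. If $y'(t_0)\neq0$ for some
$t_0\in J$, then $y$ is a diffeomorphism near $t_0$, and $F$ is a.e.\ constant
near $y(t_0)$. This is excluded, so $y'=0$ on $J$. By continuity,
$u(t)\cdot\nabla\psi=0$ in $\overline\Omega$ for all $t\in J$.

\smallskip
\emph{Step 2: the solution is steady.}
Fix $t\in J$ and let $f=\phi_t-\phi_0$. By Step~1 the fields $u(\tau)$,
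$\tau\in J$, are parallel to each other at every point. Hence
$u(\tau)\cdot\nabla f=0$, and so $f\circ\Xi_t=f$. The function $f$ is constant
on each boundary component, and $\partial_nf$ has zero integral there because
the circulations are conserved. Therefore
\[
 \int_\Omega|\nabla f|^2\,dx=\int_\Omega f\,\omega(0)\,dx-\int_\Omega f\,\omega(t)\,dx=0,
\]
where the last equality is the change of variables by $\Xi_t$. Thus $u(t)=u(0)$
for $t\in J$, and by uniqueness for all $t\in\R$. We now drop $t$ from $u$,
$\omega$ and $\phi$.

\smallskip
\emph{Step 3: the solution is a multiple of $u_*$.}
By Step~1, $\nabla\phi=\lambda\nabla\psi$ with
$\lambda=\nabla\phi\cdot\nabla\psi/|\nabla\psi|^2\in W^{1,4}(\Omega)$. In local
$C^1$ coordinates with $\psi$ as first variable, $\phi$ depends only on that
variable, and $\lambda$ is its derivative. Level curves are connected, so
$\lambda=A(\psi)$ for a function $A$ on $(a,b)$. Changes of variables of class
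$C^1$ preserve $W^{1,4}_{\rm loc}$ and the chain rule. Hence $A$ is locally
absolutely continuous, and
\[
 \omega=\diver(\lambda\nabla\psi)=A(\psi)F(\psi)+A'(\psi)|\nabla\psi|^2
 \quad\text{a.e.}
\]
Both $\omega$ and $\psi$ are invariant under $\Xi_t$. So, for a.e.\ $x$,
\[
 A'(\psi(x))\bigl(|\nabla\psi|^2(\Xi_t(x))-|\nabla\psi|^2(x)\bigr)=0
\]
for all rational $t$, and then for all $t$ by continuity. Suppose that $AA'$ is
nonzero at $\psi(x)$ for such an $x$. Then $u$ does not vanish on the level
curve through $x$, so the orbit of $x$ is that whole curve, and
$\psi(x)\in K(\psi)$. As $K(\psi)$ is null, we conclude that $(A^2)'=0$ a.e.
Since $A$ is continuous, it equals a constant $c$, and $u=cu_*$.

Finally, $\omega_*$ takes two different values of $Q$ on sets of positive
measure, so $\|\omega_*\|_{L^\infty}\geq\delta_*$. The inequality
$|c-1|\,\|\omega_*\|_{L^\infty}<\delta_*$ then gives $c>0$. \qed

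\section{Construction of the equilibrium}\label{sec:construction}

Fix a Borel set $B\subset\R$ such that $0<|B\cap I|<|I|$ for every bounded open
interval $I\neq\emptyset$. The periodic extension of the set in \cite{Rudin}
will do.

\begin{lemma}\label{lem:min}
Let $h\in C^\infty(\overline\Omega)$ be laminar, with $\Delta h$ equal to a
constant $\gamma$. For every small $\eta>0$ there is a laminar function $\psi$
such that
\[
 \Delta\psi=\gamma+\eta\mathbf 1_B(\psi),\qquad \psi=h\ \text{ on }\partial\Omega,
 \qquad \|\psi-h\|_{C^1}\leq C\eta .
\]
In particular, $\np\psi\to\np h$ in $\Y(\Omega)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
The function $G(s)=\int_0^s\mathbf 1_B$ is $1$-Lipschitz. Hence
\[
 I(z)=\int_\Omega\Bigl(\frac12|\nabla z|^2+\eta\,G(h+z)\Bigr)dx
\]
is coercive and weakly lower semicontinuous on $H^1_0(\Omega)$, and it has a
minimizer $z$. For $\zeta\in C_c^\infty(\Omega)$ and $t\in\R$,
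\[
 0\leq I(z+t\zeta)-I(z)\leq t\int_\Omega\nabla z\cdot\nabla\zeta\,dx
 +\frac{t^2}2\|\nabla\zeta\|_{L^2}^2+\eta|t|\,\|\zeta\|_{L^1}.
\]
Divide by $|t|$ and let $t\to0$ from both sides. This gives
$|\int\nabla z\cdot\nabla\zeta|\leq\eta\|\zeta\|_{L^1}$, that is,
$\|\Delta z\|_{L^\infty}\leq\eta$. By the $L^p$ estimates for the Dirichlet
problem \cite[Chapter~9]{GT}, $\|z\|_{W^{2,4}}\leq C\eta$. So $\psi=h+z$ is
laminar for small $\eta$.

Now $G'=\mathbf 1_B$ outside a null set, whose preimage under $\psi$ is null.
By dominated convergence, $t\mapsto I(z+t\zeta)$ is differentiable at $0$, with
derivative $\int(\nabla z\cdot\nabla\zeta+\eta\mathbf 1_B(\psi)\zeta)\,dx$.
This must vanish, so $\Delta z=\eta\mathbf 1_B(\psi)$.
\end{proof}

We apply the lemma to the irrotational flow between two confocal ellipses. Let
$\Sone=\R/2\pi\Z$, and define elliptic coordinates by
$x_1+ix_2=\cosh(\xi+i\theta)$, with $\xi>0$ and $\theta\in\Sone$.

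\begin{proposition}\label{prop:ellipse}
Let $\Omega=\{1<\xi<2\}$. The function $h=\xi$ is harmonic and laminar, and the
ranges of $\np h\cdot\nabla\theta$ on the two boundary components are disjoint.
For small $\eta$, the function $\psi$ of Lemma~\ref{lem:min} has
$K(\psi)=\emptyset$.
\end{proposition}

\begin{proof}
Since $\xi+i\theta$ is locally holomorphic, $\xi$ is harmonic,
$\np\xi=\nabla\theta$, and
\[
 \np\xi\cdot\nabla\theta=|\nabla\xi|^2=\frac1{|\sinh(\xi+i\theta)|^2}
 =\frac1{\sinh^2\xi+\sin^2\theta}.
\]
This is at least $1/\cosh^2 1$ on $\{\xi=1\}$ and at most $1/\sinh^2 2$ on
$\{\xi=2\}$, and $\sinh2>\cosh1$.

Each level curve $\{\psi=s\}$ meets the segments $\{\theta=0\}$ and
$\{\theta=\pi/2\}$ at points where $\xi=s+O(\eta)$. At these points
$|\nabla\psi|^2$ equals $1/\sinh^2s+O(\eta)$ and $1/\cosh^2s+O(\eta)$,
respectively, uniformly in $s\in[1,2]$. The two values differ when $\eta$ is
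small.
\end{proof}

\section{Wandering and nonreturn. Proof of Theorem~\ref{thm:main}}
\label{sec:dynamics}

Both remaining assertions come from the fact that the distance from the
vorticity to a fixed finite set is transported by the flow.

\begin{proposition}\label{prop:wander}
Let $h$ be as in Lemma~\ref{lem:min}, and let $\theta$ be such that
$(h,\theta):\overline\Omega\to[a,b]\times\Sone$ is a smooth diffeomorphism.
Suppose that the ranges of $\np h\cdot\nabla\theta$ on the two boundary
components are disjoint. Then, for small $\eta$,
Theorem~\ref{thm:main}\textup{(ii)} holds for $u_*=\np\psi$, with $\psi$ given
by Lemma~\ref{lem:min}.
\end{proposition}

\begin{proof}
By \ref{Y1} and \ref{Y2}, every solution satisfies
\[
 \|u(t)-\np h\|_{L^\infty}
 \leq C\bigl(\|\omega(t)-\gamma\|_{L^\infty}+|\Gamma(u(t)-\np h)|\bigr)
 \leq C'\|u(0)-\np h\|_\Y ,
\]
because the middle expression does not depend on $t$. Hence there are an open
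ball $\mathcal V\subset\Y(\Omega)$ around $\np h$ and disjoint intervals
$I_a,I_b$ such that, whenever $u(0)\in\mathcal V$,
\begin{equation}\label{eq:twist}
 u(t)\cdot\nabla\theta\in I_s\quad\text{on }\{h=s\},\qquad s\in\{a,b\},\quad t\in\R .
\end{equation}
Take $\eta$ so small that $u_*\in\mathcal V$, and put $Q=\{\gamma,\gamma+\eta\}$.

Let $N=\{0<\theta<\pi\}$, and let $z\in H^1_0(\Omega)$ solve
$\Delta z=\mathbf 1_N$. For $0<\eps\leq\eta/2$ set
\[
 \mathcal U=\{v\in\Y(\Omega):\ \|v-u_*-\eps\np z\|_\Y<\eps/2\}.
\]
If $\eps$ is small, this ball lies in $\mathcal V$ and in any prescribed
neighborhood of $u_*$. For $v\in\mathcal U$, the function $\curl v-\omega_*$
has values in $(\eps/2,3\eps/2)$ on $N$ and in $(-\eps/2,\eps/2)$ off $N$.
Therefore
\begin{equation}\label{eq:mark}
 N=\{\dist(\curl v,Q)>\eps/2\}\quad\text{up to a null set.}
\end{equation}
If $u(0)\in\mathcal U$, this gives the uniform separation:
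\[
 \|\omega(t)-\omega_*\|_{L^\infty}\geq\|\dist(\omega(t),Q)\|_{L^\infty}
 =\|\dist(\omega(0),Q)\|_{L^\infty}\geq\eps/2 .
\]

Suppose that also $u(t)\in\mathcal U$ for some $t\neq0$. By \eqref{eq:mark} and
\ref{Y2}, $\mathbf 1_N\circ\Xi_t=\mathbf 1_N$ a.e. The set
$\Sigma=\{\theta=0\}\cup\{\theta=\pi\}$ consists of the points of
$\overline\Omega$ all of whose neighborhoods meet both $N$ and
$\Omega\setminus N$ in positive measure. Since $\Xi_t$ is an area-preserving
homeomorphism, $\Xi_t(\Sigma)=\Sigma$. The winding angle
\[
 W(x)=\int_0^t\bigl(u(\tau)\cdot\nabla\theta\bigr)(\Xi_\tau(x))\,d\tau
\]
is continuous on $\overline\Omega$ and equals $\theta(\Xi_t(x))-\theta(x)$
modulo $2\pi$. On the segment $\{\theta=0\}$ it therefore has values in
$\pi\Z$, and so it is constant there. But by \eqref{eq:twist}, $W/t$ lies in
$I_a$ at one end of this segment and in $I_b$ at the other. This is a
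contradiction.
\end{proof}

\begin{proposition}\label{prop:return}
Let the vorticity of $u_*\in\Y(\Omega)$ have values in a finite set $Q$ whose
points are at least $2\delta_*$ apart. Then
Theorem~\ref{thm:main}\textup{(iii)} holds for $u_*$.
\end{proposition}

\begin{proof}
The vorticity orbit is bounded in $L^\infty$, so its weak-$*$ closure consists
of limits of sequences. Also, $u(t_k)\to u_*$ in $L^2$ implies that
$\omega(t_k)\to\omega_*$ weakly-$*$. It thus suffices to exclude this last
convergence. If it held, the equality of enstrophies would make it strong in
$L^2$. As $\omega_*(x)$ is the point of $Q$ nearest to $\omega(0,x)$, we would
get
\[
 \|\omega(0)-\omega_*\|_{L^2}=\|\dist(\omega(0),Q)\|_{L^2}
 =\|\dist(\omega(t_k),Q)\|_{L^2}\leq\|\omega(t_k)-\omega_*\|_{L^2}\to0 .
\]
Then $u(0)$ and $u_*$ would have the same vorticity and circulations, and
$u(0)=u_*$ by \ref{Y1}.
\end{proof}

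\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Omega$ and $\psi$ from Proposition~\ref{prop:ellipse}, with $\eta$
small, and set $u_*=\np\psi$ and $\delta_*=\eta/2$. Lemma~\ref{lem:rigidity},
with $F=\eta\mathbf 1_B$, shows that $u_*$ is a nonzero isolated steady flow
satisfying (i). Propositions~\ref{prop:wander} and~\ref{prop:return} give (ii)
and (iii).
\end{proof}

\section{Approximation by isolated equilibria. Proof of Theorem~\ref{thm:approx}}
\label{sec:approx}

In this section $\psi_0\in C^\infty(\overline\Omega)$ is laminar, with range
$[a,b]$, and $\Delta\psi_0=F_0(\psi_0)$. We extend $F_0$ to a function in
$C_c^\infty(\R)$.

\subsection{Streamlines of constant speed}

Let $T(s)=\int_{\{\psi_0=s\}}|\nabla\psi_0|^{-1}d\ell$ be the period of the
flow $\np\psi_0$ on a level curve. We use the usual angle variable $\theta$. It
is $2\pi/T$ times the travel time of this flow from a fixed gradient line of
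$\psi_0$. Then $(\psi_0,\theta):\overline\Omega\to[a,b]\times\Sone$ is a smooth
diffeomorphism, and
\begin{equation}\label{eq:angle}
 \np\psi_0\cdot\nabla\theta=2\pi/T(\psi_0).
\end{equation}
If $\psi$ is $C^1$-close to $\psi_0$ and has the same boundary values, its
derivative along the curves $\{\theta=\text{const}\}$ does not vanish. So
$(\psi,\theta)$ is a $C^1$ diffeomorphism onto the same cylinder.

\begin{lemma}\label{lem:circle}
Let $\psi$ be laminar, with $\Delta\psi=F(\psi)$ for a bounded Borel function
$F$. Suppose that $(\psi,\theta)$ is a $C^1$ diffeomorphism onto
$[a,b]\times\Sone$. If $K(\psi)$ has positive measure, then $\{\psi=s\}$ is a
circle for some $s\in K(\psi)$.
\end{lemma}

\begin{proof}
Let $X$ be the inverse of $(\psi,\theta)$. The speed $\rho=|\nabla\psi|$ and
the unit normal $\nu=\nabla\psi/\rho$ belong to $W^{1,4}(\Omega)$. The mean
$m(s)$ of $\rho(X(s,\cdot))$ therefore belongs to $W^{1,4}(a,b)$. The Sobolev
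function $\rho-m(\psi)$ vanishes on $\psi^{-1}(K(\psi))$, so its gradient
vanishes a.e.\ on that set. There we obtain
\[
 \diver\nu=\frac{\Delta\psi}{\rho}-\frac{\nabla\rho\cdot\nabla\psi}{\rho^2}
 =\frac{F(\psi)}{m(\psi)}-m'(\psi)=:\kappa(\psi)\quad\text{a.e.}
\]
Since $|\nu|=1$, the range of $D\nu$ is orthogonal to $\nu$. Hence $D\nu$ acts
on vectors orthogonal to $\nu$ as multiplication by its trace, and
\[
 \partial_\theta(\nu\circ X)=\kappa(s)\,\partial_\theta X
 \quad\text{a.e.\ in }K(\psi)\times\Sone .
\]
For a.e.\ $s$ the map $\nu(X(s,\cdot))$ is absolutely continuous. Thus, for
a.e.\ $s\in K(\psi)$, the vector $\nu(x)-\kappa(s)x$ is constant on
$\{\psi=s\}$. The normal to a closed curve is not constant, so
$\kappa(s)\neq0$. Therefore $\nu(x)=\kappa(s)(x-x_0)$ for some $x_0$, and the
curve is the circle $|x-x_0|=1/|\kappa(s)|$.
\end{proof}

\begin{lemma}\label{lem:null}
Suppose that $\Omega$ is not circular. Let $\psi$ be laminar, with the boundary
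values of $\psi_0$, and let $\Delta\psi=F(\psi)$ for some bounded Borel $F$.
If $\|\psi-\psi_0\|_{C^1}$ is below a threshold depending only on $\psi_0$,
then $K(\psi)$ has measure zero.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:circle} gives functions $\psi_k\to\psi_0$ in $C^1$ and
circles in $\Omega$, surrounding the hole, on which $\psi_k$ and
$|\nabla\psi_k|$ are constant. A subsequence of these circles converges to a
circle $S\subset\overline\Omega$ on which $\psi_0$ and $|\nabla\psi_0|$ are
constant. It is a level curve of $\psi_0$, possibly a boundary component. In
polar coordinates $(r,\vartheta)$ about its center $x_0$, both $\psi_0$ and
$\partial_r\psi_0$ are constant on $S$. Hence $w=\partial_\vartheta\psi_0$
vanishes on $S$ together with its gradient. Moreover $\Delta w=F_0'(\psi_0)w$.

We recall the unique continuation theorem \cite{Aron}: an $H^2_{\rm loc}$
function with $|\Delta w|\leq C|w|$ on a connected open set is zero if it
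vanishes on a nonempty open subset. In a small disc centered on $S$, keep $w$
on one side of $S$ that lies in $\Omega$, and put zero on the other side. The
resulting function is in $H^2$, so it vanishes. A second application gives
$w=0$ in $\Omega$. Thus $x-x_0$ is everywhere parallel to $\nabla\psi_0$, which
is a nonzero normal vector on $\partial\Omega$. So $|x-x_0|$ is constant on
each boundary component, and $\Omega$ is circular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $h_0$ be harmonic, equal to $0$ on the inner boundary and to $1$ on the
outer one. It is laminar, because it is a multiple of $\log|f|$ for a conformal
map $f$ onto a circular annulus, and $f$ extends to a diffeomorphism of the
closures. Let $\Delta z=1$ with $z=0$ on $\partial\Omega$, so that
$\partial_nz>0$ by Hopf's lemma. For small $\gamma$ the function
$h=h_0+\gamma z$ is laminar. Its speed is $\partial_nh_0+\gamma\partial_nz$ on
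the outer boundary and $-\partial_nh_0-\gamma\partial_nz$ on the inner one. As
$\gamma$ grows, one boundary period strictly decreases and the other strictly
increases. Fix a small $\gamma$ for which they differ.

Take $\psi_0=h$, and let $\psi$ be given by Lemma~\ref{lem:min}, with $\eta$
small. Lemmas~\ref{lem:null} and~\ref{lem:rigidity} give isolation and (i).
By \eqref{eq:angle}, Proposition~\ref{prop:wander} gives (ii), and
Proposition~\ref{prop:return} gives (iii).
\end{proof}

\subsection{Noncircular domains}

From now on $L=\Delta-F_0'(\psi_0)$ has trivial Dirichlet kernel. By the
Fredholm alternative and elliptic regularity, it is an isomorphism from $H^1_0$
to $H^{-1}$ and from $W^{2,4}\cap H^1_0$ to $L^4$. Set
\[
 F_\eta=2\eta\lfloor F_0/2\eta\rfloor+\eta\mathbf 1_B .
\]
This function has finite range, and $|F_\eta-F_0|\leq2\eta$. The integer
$F_\eta/\eta$ is odd exactly on $B$, so $F_\eta$ is not a.e.\ constant on any
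interval.

\begin{lemma}\label{lem:schauder}
For small $\eta>0$ there is a laminar function $\psi_\eta$, with the boundary
values of $\psi_0$, such that $\Delta\psi_\eta=F_\eta(\psi_\eta)$ and
$\|\psi_\eta-\psi_0\|_{C^1}\leq C\eta$.
\end{lemma}

\begin{proof}
The operator $L^{-1}:L^4\to C^1(\overline\Omega)$ is compact. Choose $M$ with
$\|L^{-1}f\|_{C^1}\leq M\|f\|_{L^\infty}$. Let $\mathcal B$ be the set of
$z\in C^1(\overline\Omega)$ with $z=0$ on $\partial\Omega$ and
$\|z\|_{C^1}\leq3M\eta$, and put
\[
 R(z)=F_\eta(\psi_0+z)-F_0(\psi_0)-F_0'(\psi_0)z .
\]
If $\eta$ is small and $z\in\mathcal B$, then $\psi_0+z$ has no critical points
and $|R(z)|\leq2\eta+C\eta^2\leq3\eta$. So $L^{-1}R$ maps $\mathcal B$ into a
compact subset of itself.

To see that it is continuous, let $z_k\to z$ in $\mathcal B$, and write
$\psi_k=\psi_0+z_k$ and $\psi=\psi_0+z$. If $G$ is a primitive of $F_\eta$,
then $G(\psi_k)\to G(\psi)$ uniformly, with bounded gradients. By
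\eqref{eq:chain},
\[
 F_\eta(\psi_k)=\nabla\bigl(G(\psi_k)\bigr)\cdot\frac{\nabla\psi_k}{|\nabla\psi_k|^2}
 \rightharpoonup\nabla\bigl(G(\psi)\bigr)\cdot\frac{\nabla\psi}{|\nabla\psi|^2}
 =F_\eta(\psi)\quad\text{in }L^4 .
\]
The compactness of $L^{-1}$ now gives continuity. Schauder's theorem yields a
fixed point $z$, and $\psi_\eta=\psi_0+z$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx} when $\Omega$ is not circular]
By Lemmas~\ref{lem:null} and~\ref{lem:rigidity}, the steady flow
$u_\eta=\np\psi_\eta$ is isolated for small $\eta$. Since
$|F_\eta(\psi_\eta)-F_0(\psi_0)|\leq C\eta$, we have $u_\eta\to u_0$ in
$\Y(\Omega)$. The flows $(E(u_0)/E(u_\eta))^{1/2}u_\eta$ are also isolated,
have energy $E(u_0)$, and converge to $u_0$.
\end{proof}

\subsection{Circular domains}

It remains to show that no steady flow near $u_0$ is isolated when $\Omega$ is
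circular. We use polar coordinates $(r,\vartheta)$ about the center, and write
derivatives as subscripts.

\begin{proof}[Proof of Theorem~\ref{thm:approx} when $\Omega$ is circular]
The function $\partial_\vartheta\psi_0$ lies in the Dirichlet kernel of $L$, so
$\psi_0$ is radial and $\partial_r\psi_0$ never vanishes. Let $v=\np\phi$ be
steady, with $\|v-u_0\|_\Y\leq\eps$ and $\eps$ small. By \ref{Y1} we can
normalize $\phi$ so that $\|\phi-\psi_0\|_{W^{2,4}}\leq C\eps$. Then $|\phi_r|$
is bounded away from zero, and $f=\Delta\phi-F_0(\phi)$ satisfies
$\|f\|_{L^\infty}\leq C\eps$. The function $w=\phi_\vartheta$ belongs to
$H^1_0(\Omega)$ and satisfies, in the sense of distributions,
\begin{equation}\label{eq:w}
 Lw=\bigl(F_0'(\phi)-F_0'(\psi_0)\bigr)w+f_\vartheta .
\end{equation}

Since $f$ is invariant under the flow of $v$, we have
$\int f\,v\cdot\nabla g\,dx=0$ for $g\in C^1_c(\Omega)$. By density this holds
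for all compactly supported $g\in W^{1,4}(\Omega)$. In polar coordinates,
\[
 v\cdot\nabla g\,dx=(\phi_rg_\vartheta-wg_r)\,dr\,d\vartheta
 =\bigl((\phi_rg)_\vartheta-(wg)_r\bigr)\,dr\,d\vartheta .
\]
Choose $g=r\zeta/\phi_r$ with $\zeta\in C_c^\infty(\Omega)$. Using the bound on
$\phi$ in $W^{2,4}$ and the embedding $H^1\subset L^4$, we find
\[
 \Bigl|\int_\Omega f\zeta_\vartheta\,dx\Bigr|
 =\Bigl|\iint f\,\Bigl(\frac{rw\zeta}{\phi_r}\Bigr)_r\,dr\,d\vartheta\Bigr|
 \leq C\eps\|w\|_{H^1}\|\zeta\|_{H^1}.
\]
Hence \eqref{eq:w} gives
$\|w\|_{H^1}\leq C\|Lw\|_{H^{-1}}\leq C'\eps\|w\|_{H^1}$. For small $\eps$ this
forces $w=0$, so $\phi$ is radial.

Take a radial $\chi\in C_c^\infty(\Omega)$ with $\np\chi\notin\R v$. For
$t\neq0$ the flow $v+t\np\chi$ has a radial stream function, so it is steady.
It is not a multiple of $v$, and it tends to $v$ in $\Y(\Omega)$ as $t\to0$.
Thus $v$ is not isolated.
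\end{proof}

\end{document}
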